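\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\conv{\operatorname{conv}}
\def\vertex{\operatorname{vert}}
\def\Hilb{\operatorname{Hilb}}
\def\gp{\operatorname{gp}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\e{\mathbf{e}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Unimodular triangulations and ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the convex hull of the lattice points in an ellipsoid in $\RR^d$. We prove that: (1) $P$ has a regular triangulation into Delaunay simplices, (2) for $d\le4$ this triangulation is unimodular, (3) for $d\ge5$ the dilation $cP$ is normal whenever $c\ge d-2$, while every smaller factor can fail even if the lattice points of $P$ affinely generate $\ZZ^d$, and (4) $cP$ has a unimodular triangulation for all $c$ beyond a bound depending only on $d$. Part (2) settles the remaining dimension in a question of Bruns, Gubeladze, and Micha{\l}ek, and part (3) answers a question of Gubeladze.
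\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
A lattice polytope $P\subset\RR^d$ is called \emph{normal} if, for every $c\in\NN$, each lattice point of $cP$ is a sum of $c$ lattice points of $P$. Normality sits in the following chain of properties, which are recalled in Section \ref{prelim} and surveyed in \cite{BG,HPPS}:
\begin{multline*}
\text{regular unimodular triangulation}\ \Longrightarrow\ \text{unimodular cover}\\
\Longrightarrow\ \text{normal}\ \Longrightarrow\ \text{very ample}.
\end{multline*}
A full-dimensional polytope $P$ can only be normal if the group $\gp(P)$, generated by the differences of its lattice points, is all of $\ZZ^d$.

For an ellipsoid $E\subset\RR^d$, with arbitrary center and axes, let $P(E)$ be the convex hull of the lattice points on or inside $E$. We always assume that there are such points. Bruns, Gubeladze, and Micha{\l}ek proved that $P(E)$ is normal for $d=3$ and asked about higher dimensions \cite[Theorem 6.5(c), Question 7.2(b)]{BGM}. Gubeladze \cite{G} strengthened their result by showing that $P(E)$ has a unimodular cover for $d=3$. He also gave non-normal examples for every $d\ge5$, which satisfy $\gp(P(E))=\ZZ^d$ when $d\ge6$. This leaves two cases: dimension $4$, and dimension $5$ under the condition $\gp(P(E))=\ZZ^5$. The latter is posed in \cite[Remark 4.3]{G}.

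We decide both cases and replace covers by regular triangulations. The positive results come from a statement valid in all dimensions. Call a lattice simplex \emph{Delaunay} if some ellipsoid passes through its vertices and has no other lattice points on or inside it. The ellipsoid is allowed to depend on the simplex.

\medskip\noindent{\bf Theorem.} \emph{Let $E\subset\RR^d$ be an ellipsoid.
\begin{enumerate}[\rm(a)]
\item $P(E)$ has a regular triangulation into Delaunay simplices.
\item If $d\le4$ then $P(E)$ has a regular unimodular triangulation.
\item If $d\ge5$ then $cP(E)$ is normal for every integer $c\ge d-2$. For every $d\ge5$ one can choose $E$ so that $\gp(P(E))=\ZZ^d$ and none of the polytopes $P(E),2P(E),\ldots,(d-3)P(E)$ is very ample.
\item There is a number $c(d)$, depending only on $d$, such that $cP(E)$ has a unimodular triangulation for every integer $c\ge c(d)$.
\end{enumerate}}

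\medskip Thus each of the four properties in the chain holds for all $P(E)\subset\RR^d$ if and only if $d\le4$, whether or not one imposes $\gp(P(E))=\ZZ^d$. The triangulation in (b) can also be chosen flag for all $E$ if and only if $d\le2$; see Proposition \ref{flag}.

For arbitrary lattice $d$-polytopes, the bound corresponding to (c) is $c\ge d-1$ \cite[Corollary 1.3.3]{BGT}. Whether a constant as in (d) exists for all lattice $d$-polytopes is listed as an open problem in \cite{Liu}.

The proofs of (a), (b), and (c) are self-contained. Part (d) uses a theorem of Liu, stated in Section \ref{uniform}.

\subsection{Preliminaries}\label{prelim}
We write $\conv(X)$ for the convex hull of $X$, $\vertex(P)$ for the vertex set of a polytope $P$, and $\e_1,\ldots,\e_d$ for the standard basis of $\RR^d$.

Let $\Delta=\conv(v_0,\ldots,v_k)\subset\RR^d$ be a lattice $k$-simplex. A \emph{box point} of $\Delta$ is a point of $\ZZ^{d+1}$ of the form
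$$
(y,b)=a_0(v_0,1)+\cdots+a_k(v_k,1),\qquad 0\le a_i<1,
$$
and $b$ is its \emph{degree}. The box points represent the classes of the lattice points in $\sum_i\RR(v_i,1)$ modulo $\sum_i\ZZ(v_i,1)$. Their number is the \emph{multiplicity} of $\Delta$. It equals the volume of $\Delta$, normalized with respect to the lattice in the affine hull of $\Delta$. The simplex is \emph{unimodular} if its multiplicity is $1$. A cover or a triangulation is \emph{unimodular} if all its simplices are.

Let $\E\subset\ZZ^d$ be finite and $s:\E\to\RR$ a function. The \emph{regular subdivision} of $\conv(\E)$ induced by $s$ consists of the polytopes
$$
\conv\big(x\in\E\ |\ \ell(x)=s(x)\big),
$$
where $\ell$ runs over the affine functions on $\RR^d$ with $\ell\ge s$ on $\E$. These are the projections of the upper faces of the convex hull of the graph of $s$; see \cite[Chapter 2]{DRS}. A triangulation is \emph{flag} if every set of pairwise adjacent vertices spans one of its simplices.

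The \emph{Hilbert basis} $\Hilb(C)$ of a pointed rational cone $C\subset\RR^d$ is the minimal generating set of the monoid $C\cap\ZZ^d$. A lattice polytope $P$ is \emph{very ample} if, at each vertex $v$, the Hilbert basis of the cone $\RR_+(P-v)$ lies in $P-v$.

A real polynomial of degree $2$ on $\RR^d$ will be called \emph{definite} if its quadratic part is positive definite. The solid ellipsoids are the sets $\{f\le0\}$, where $f$ is definite and takes a negative value. Following \cite{G}, the set of lattice points in a solid ellipsoid is called \emph{ellipsoidal}. In these terms, a lattice simplex $\Delta$ is Delaunay if and only if there is a definite polynomial $g$ with
\begin{equation}\label{del}
g=0\ \text{ on }\vertex(\Delta),\qquad g>0\ \text{ on }\ZZ^d\setminus\vertex(\Delta).
\end{equation}
By strict convexity, $g<0$ on $\Delta\setminus\vertex(\Delta)$. In particular, the vertices are the only lattice points of $\Delta$.

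\section{Delaunay simplices inside ellipsoids}\label{lifting}

Classically, Delaunay subdivisions are obtained by lifting points to a paraboloid. We lift the lattice points in $\{f\le0\}$ to a hemisphere instead, that is, to the graph of $\sqrt{-f}$. The first two lemmas put $f$ in general position.

\begin{lemma}\label{perturb}
Let $f$ be a definite polynomial and $h$ a polynomial of degree at most $2$. For all sufficiently small $\epsilon>0$, the polynomial $f+\epsilon h$ is definite and has the same sign as $f$ at every lattice point where $f\ne0$.
\end{lemma}

\begin{proof}
Definiteness is an open condition. There is a constant $K>0$ such that $f>0$ and $|h|\le Kf$ at all but finitely many lattice points. Any $\epsilon<1/K$ preserves the sign at these points, and each of the remaining points with $f\ne0$ imposes one more positive upper bound on $\epsilon$.
\end{proof}

\begin{lemma}\label{generic}
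For every ellipsoidal set $\E\subset\ZZ^d$ there is a definite polynomial $f$ such that:
\begin{enumerate}[\rm(i)]
\item $f<0$ on $\E$ and $f>0$ on $\ZZ^d\setminus\E$;
\item if an affine function agrees with $\sqrt{-f}$ on a subset of $\E$, then this subset is affinely independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a definite $f$ for which $\E=\{f\le0\}\cap\ZZ^d$. By Lemma \ref{perturb}, subtracting a small positive constant gives (i). Adding a small generic linear form, we can also assume that $f$ is injective on $\E$. There is $\delta>0$ such that $f-t$ satisfies (i) for all $t\in[0,\delta]$.

For each minimal affinely dependent subset $X\subset\E$, fix an affine dependence $(\lambda_x)_{x\in X}$ with all $\lambda_x\ne0$, and put
$$
\psi_X(t)=\sum_{x\in X}\lambda_x\sqrt{t-f(x)},\qquad t>t_X:=\max_{x\in X}f(x).
$$
This function is real analytic. As $t$ decreases to $t_X$, exactly one summand has unbounded derivative, so $\psi_X$ is not identically zero. Since $t_X<0$, it has only finitely many zeros in $[0,\delta]$. Choose $t\in[0,\delta]$ with $\psi_X(t)\ne0$ for all $X$. An affine function $\ell$ satisfies $\sum_{x\in X}\lambda_x\ell(x)=0$, so it cannot agree with $\sqrt{t-f}$ on $X$. Hence $f-t$ satisfies (i) and (ii).
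\end{proof}

\begin{proof}[Proof of Theorem (a)]
Let $\E$ be the set of lattice points on or inside $E$, let $f$ be as in Lemma \ref{generic}, and put
$$
s:\E\to\RR,\qquad s(x)=\sqrt{-f(x)}.
$$
By (ii), the regular subdivision $\T$ of $P(E)$ induced by $s$ is a triangulation. Moreover, for every $\Delta\in\T$ there is an affine function $\ell$ with $\ell=s$ on $\vertex(\Delta)$ and $\ell>s$ on $\E\setminus\vertex(\Delta)$. Consider
$$
g=f+\ell^2.
$$
This polynomial is definite, because $f$ is definite and the quadratic part of $\ell^2$ is positive semidefinite. On $\E$ we have $g=\ell^2-s^2$ and $s>0$. So $g$ vanishes on $\vertex(\Delta)$ and is positive on the rest of $\E$. On $\ZZ^d\setminus\E$ we have $g\ge f>0$. Thus $g$ satisfies \eqref{del}, and $\Delta$ is Delaunay.
\end{proof}

\section{Unimodular triangulations in low dimensions}

\subsection{Proof of Theorem (b)}
Voronoi \cite{V} already knew that Delaunay simplices of dimension at most $4$ are unimodular; see \cite{SSV} for the history. We include a short proof, since it also gives the degree bound needed in Section \ref{high}. It rests on reflection in a point, the device behind the degree $2$ case of \cite[Theorem 6.5]{BGM}.

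\begin{lemma}\label{reflect}
Let $g$ be a polynomial of degree at most $2$ and $z=\sum_i\mu_iv_i$, where $v_i\in\RR^d$ and $\sum_i\mu_i=1$. Then
$$
\sum_i\mu_i\,g(2z-v_i)=\sum_i\mu_i\,g(v_i).
$$
\end{lemma}

\begin{proof}
The function $x\mapsto g(2z-x)-g(x)$ is affine and vanishes at $z$.
\end{proof}

\begin{lemma}\label{box}
The degree $b$ of a nonzero box point of a Delaunay $k$-simplex satisfies $3\le b\le k-2$.
\end{lemma}

\begin{proof}
Let $\Delta=\conv(v_0,\ldots,v_k)$, let $g$ be as in \eqref{del}, and let $(y,b)=\sum_ia_i(v_i,1)$ be a nonzero box point.

If $b=1$ then $y$ is a lattice point of $\Delta$ other than a vertex, which is impossible. If $b=2$ then Lemma \ref{reflect}, applied to $z=y/2$ and $\mu_i=a_i/2$, gives
$$
\sum_ia_i\,g(y-v_i)=0.
$$
All summands are non-negative. So, for an index $i$ with $a_i>0$, the lattice point $y-v_i$ is a vertex $v_j$. Then $(y,2)=(v_i,1)+(v_j,1)$, which contradicts $a_i<1$. Therefore $b\ge3$.

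The point $\sum_{a_i>0}(1-a_i)(v_i,1)$ is again a nonzero box point, and its degree is at most $k+1-b$. By what we have just shown, $k+1-b\ge3$.
\end{proof}

For $k\le4$ the range in Lemma \ref{box} is empty. Hence, for $d\le4$, all simplices of the triangulation in Theorem (a) are unimodular. \qed

\subsection{Flag triangulations}
A regular unimodular triangulation which is also flag yields a quadratic Gr\"obner basis of the toric ideal \cite{HPPS}. Lattice polygons with at least four lattice points on the boundary are known to have such triangulations \cite{BGT}. For the polytopes $P(E)$ the situation is as follows.

\begin{proposition}\label{flag}
If $d\le2$ then $P(E)$ has a regular unimodular flag triangulation. For every $d\ge3$ there is an ellipsoid $E\subset\RR^d$ such that $P(E)$ has no unimodular flag triangulation.
\end{proposition}

\begin{proof}
The case $d=1$ is clear. Let $d=2$, and keep $\E,f,s,\T$ from the proof of Theorem (a). Suppose $\T$ is not flag, and take an inclusion-minimal set of pairwise adjacent vertices that does not span a simplex of $\T$. It has at most three elements: otherwise Radon's theorem would give two disjoint proper subsets spanning intersecting simplices of $\T$. So there is a triangle $\conv(v_1,v_2,v_3)\notin\T$ whose sides are edges of $\T$. This triangle has an interior lattice point $x=\sum_ib_iv_i$, where $0<b_i<1$ and $\sum_ib_i=1$.

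Let $\ell$ be the affine function agreeing with $s$ at $v_1,v_2,v_3$, and put $g=f+\ell^2$. Then $g(v_i)=0$ and $g(x)<0$. We apply Lemma \ref{reflect} with $\mu_i=(1-b_i)/2$, so that $2z=v_1+v_2+v_3-x$. After renumbering, the lattice point $x'=v_1+v_2-x$ satisfies $g(x')\le0$. Consequently $x'\in\E$, $s(x')\ge\ell(x')$, and $s(x)>\ell(x)$. Therefore
$$
s(x)+s(x')>\ell(v_1)+\ell(v_2)=s(v_1)+s(v_2).
$$
On the other hand, $[v_1,v_2]\in\T$, so some affine function $\ell'\ge s$ agrees with $s$ at $v_1$ and $v_2$. This gives $s(x)+s(x')\le\ell'(x)+\ell'(x')=s(v_1)+s(v_2)$, a contradiction.

Now let $d\ge3$ and $w=\e_1+\e_2+\e_3$. In the coordinates $\xi_1,\ldots,\xi_d$, put $\sigma=\xi_1+\xi_2+\xi_3$. By Lemma \ref{perturb}, for small $\epsilon>0$ the lattice solutions of
$$
\sum_{i=1}^d\xi_i(\xi_i-1)+\epsilon(\sigma-1)(3-\sigma)\le0
$$
are the points of $\{0,1\}^d$ with $\sigma\ne2$. Their convex hull has the face $\conv(0,\e_1,\e_2,\e_3,w)$. The five lattice points of this face form a circuit, so it has exactly two lattice triangulations. One contains the simplex $\conv(\e_1,\e_2,\e_3,w)$ of multiplicity $2$. The other consists of three tetrahedra around $[0,w]$, and in it $\e_1,\e_2,\e_3$ are pairwise adjacent without spanning a triangle. Since a unimodular flag triangulation restricts to one on every face, the claim follows.
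\end{proof}

\section{Dilations in high dimensions}\label{high}

\subsection{Normal dilations}
Let $d\ge5$ and $n=d-2$. Denote the coordinates on $\RR^d$ by $(\xi_1,\ldots,\xi_n,\eta,\zeta)$, and consider
$$
u_k=(1,\ldots,1,-1,k),\qquad \E(d)=\{0,\e_1,\ldots,\e_{n+1},u_{n-1},u_n\}.
$$

\medskip\noindent\emph{Notice.} Omitting $u_n$ leaves, up to unimodular equivalence, the vertices of the Delaunay simplex of multiplicity $d-3$ found by Erdahl and Rybnikov \cite{ER}. The use of linear forms with values in $\{0,1\}$ in the next proof is also taken from \cite{ER}, where it is credited to Erdahl and Ryshkov. The purpose of the extra point $u_n$ is to generate the whole lattice without restoring normality.

\begin{lemma}\label{example}
The set $\E(d)$ is ellipsoidal.
\end{lemma}

\begin{proof}
Let $g=\sum_ll(l-1)$, where $l$ runs over the linear forms
\begin{gather*}
\xi_i,\quad \xi_i+\eta\quad(1\le i\le n),\qquad \xi_i+\xi_j+\eta\quad(1\le i<j\le n),\\
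\xi_1+\cdots+\xi_n-\zeta.
\end{gather*}
These forms span the dual space, so $g$ is definite. It is non-negative on $\ZZ^d$ and vanishes at a lattice point if and only if every $l$ takes a value in $\{0,1\}$ there. The first three families leave the following options:
\begin{enumerate}[$\centerdot$]
\item $\eta=1$ and all $\xi_i$ are $0$;
\item $\eta=0$, at most one $\xi_i$ is $1$, and the others are $0$;
\item $\eta=-1$ and all $\xi_i$ are $1$.
\end{enumerate}
In each case the last form allows two values of $\zeta$. So the lattice zeros of $g$ are the points of $\E(d)$ together with
$$
-\e_d,\qquad \e_{n+1}-\e_d,\qquad \e_i+\e_d\quad(1\le i\le n).
$$
The polynomial $h=\zeta^2-n^2\eta(\eta-1)$ equals $1$ at these additional points, vanishes at $0,\e_1,\ldots,\e_{n+1}$, and is negative at $u_{n-1}$ and $u_n$. By Lemma \ref{perturb}, $\E(d)=\{g+\epsilon h\le0\}\cap\ZZ^d$ for small $\epsilon>0$.
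\end{proof}

\begin{lemma}\label{layer}
If $1\le c\le d-3$ then $c\cdot\conv(\E(d))$ has no lattice point with $\zeta=1$.
\end{lemma}

\begin{proof}
Such a point would have the form
$$
\lambda_1\e_1+\cdots+\lambda_{n+1}\e_{n+1}+\mu u_{n-1}+\nu u_n,
$$
with non-negative coefficients of sum at most $c$ and with $(n-1)\mu+n\nu=1$. Put $\rho=\mu+\nu$, so that $0<\rho\le\frac1{n-1}<1$. For $i\le n$, the integer $\xi_i=\lambda_i+\rho$ is positive, hence $\lambda_i\ge1-\rho$. The integer $\eta=\lambda_{n+1}-\rho$ exceeds $-1$, hence $\lambda_{n+1}\ge\rho$. Therefore
$$
c\ge n(1-\rho)+2\rho\ge n-\frac{n-2}{n-1}>n-1=d-3,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem (c)]
Let $c\ge d-2$, $k\in\NN$, and $x\in(kc\,P(E))\cap\ZZ^d$. By Theorem (a), $x\in kc\,\Delta$ for a Delaunay simplex $\Delta\subset P(E)$. So $(x,kc)$ is the sum of a box point $(y,b)$ of $\Delta$, possibly zero, and $kc-b$ points $(v,1)$ with $v\in\vertex(\Delta)$. Lemma \ref{box} gives $b\le d-2\le c$. Adding $c-b$ of these vertices to $y$, and splitting the others into groups of $c$, we write $x$ as a sum of $k$ lattice points of $c\Delta$. Thus $cP(E)$ is normal.

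For the second claim, use Lemma \ref{example} to choose $E$ with $P:=P(E)=\conv(\E(d))$. The group $\gp(P)$ contains $\e_1,\ldots,\e_{d-1}$ and $u_n-u_{n-1}=\e_d$, so it equals $\ZZ^d$. The form $\zeta$ is non-negative on $P$ and cuts out the facet $\conv(0,\e_1,\ldots,\e_{d-1})$. In particular, $0$ is a vertex of every $cP$. The cone $C=\RR_+P=\RR_+(cP)$ contains the lattice point
$$
(1,\ldots,1,0,1)=\tfrac1n(u_n+\e_{n+1})+\big(1-\tfrac1n\big)(\e_1+\cdots+\e_n).
$$
Since $\zeta$ takes non-negative integer values on $\Hilb(C)$, some element of $\Hilb(C)$ has $\zeta=1$. By Lemma \ref{layer}, this element is not in $cP$ for $c\le d-3$. So these dilations are not very ample.
\end{proof}

For $d=5$, the example asked for in \cite[Remark 4.3]{G} is
$$
\conv\big(0,\ \e_1,\ \e_2,\ \e_3,\ \e_4,\ (1,1,1,-1,2),\ (1,1,1,-1,3)\big).
$$

\subsection{A uniform dilation factor}\label{uniform}
The following result of Liu refines the Knudsen--Mumford--Waterman theorem \cite[Chapter III]{KKMS}, which provides one suitable factor $c$ for each polytope.

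\begin{theorem}[{\cite[Theorem 1.2]{Liu}}]\label{liu}
For every lattice polytope $Q$ there is $c_Q\in\NN$ such that $cQ$ has a unimodular triangulation for all integers $c\ge c_Q$.
\end{theorem}

We will apply it to a single simplex, which has every Delaunay simplex in $\RR^d$ as a face. For this we need a well-known volume bound.

\begin{lemma}\label{volume}
A Delaunay simplex $\Delta\subset\RR^d$ has multiplicity at most $d!$.
\end{lemma}

\begin{proof}
Passing to the affine hull, we can assume $\dim\Delta=d$. Let $g$ be as in \eqref{del} and $0\ne u\in\ZZ^d$. The function $g(x)-g(x-u)$ is affine and non-constant. It is non-positive on $\vertex(\Delta)$ and non-negative on $\vertex(\Delta)+u$. So the lattice translates of $\Delta$ have disjoint interiors, and the Euclidean volume of $\Delta$ is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem (d)]
Fix an integer $m\ge2$ divisible by $1,2,\ldots,d!$. Put $\Gamma=(\ZZ/m\ZZ)^d$, and write $\bar v\in\Gamma$ for the class of $v\in\ZZ^d$. In the space $\RR^\Gamma$, with basis $(\e_\gamma)_{\gamma\in\Gamma}$, consider the lattice
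$$
\Lambda=\Big\{a\in\tfrac1m\ZZ^\Gamma\ \Big|\ \sum_{\gamma\in\Gamma}(ma_\gamma)(\gamma,1)=0\ \text{ in }(\ZZ/m\ZZ)^{d+1}\Big\}.
$$
It contains $\ZZ^\Gamma$, so $\Sigma=\conv(\e_\gamma\ |\ \gamma\in\Gamma)$ is a lattice simplex with respect to $\Lambda$. The pair $(\Sigma,\Lambda)$ depends only on $d$. Let $c(d)$ be the number $c_\Sigma$ from Theorem \ref{liu}. For $c\ge c(d)$, fix a $\Lambda$-unimodular triangulation of $c\Sigma$.

Let $\T$ be the triangulation of $P(E)$ from Theorem (a), and let $\Delta=\conv(v_0,\ldots,v_k)\in\T$. The classes $\bar v_i$ are distinct, since otherwise an edge of $\Delta$ would contain a lattice point other than its endpoints. Hence the affine map
$$
\chi_\Delta:\ \sum_ia_iv_i\longmapsto\sum_ia_i\e_{\bar v_i}\qquad\Big(a_i\in\RR,\ \sum_ia_i=c\Big)
$$
takes $c\Delta$ bijectively onto a face of $c\Sigma$. By Lemma \ref{volume}, the multiplicity of $\Delta$ divides $m$. Therefore $\sum_ia_i(v_i,1)\in\ZZ^{d+1}$ if and only if
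$$
ma_0,\ldots,ma_k\in\ZZ\quad\text{and}\quad\sum_i(ma_i)(v_i,1)\in m\ZZ^{d+1},
$$
that is, if and only if $\sum_ia_i\e_{\bar v_i}\in\Lambda$. So $\chi_\Delta$ identifies the lattices in the two affine hulls, and the triangulation of $c\Sigma$ pulls back to a unimodular triangulation of $c\Delta$. The maps $\chi_\Delta$ agree on common faces, so these triangulations fit together into a unimodular triangulation of $cP(E)$.
\end{proof}

\begin{remark}
For $d\ge5$, Theorem (c) shows that $c(d)\ge d-2$, and it determines exactly which dilation factors guarantee normality. We have not determined the least possible value of $c(d)$. In particular, we do not know whether $(d-2)P(E)$ always has a unimodular triangulation.
\end{remark}

\end{document}
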